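\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{restatedinner}{\restatedname}
\newcommand{\restatedname}{}
\newenvironment{restated}[1]{\renewcommand{\restatedname}{#1}\begin{restatedinner}}{\end{restatedinner}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bw}{\mathbf{w}}
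\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ext}{Ext}

\title{Completions of Excellent Unique Factorization Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which complete local (Noetherian) rings are completions of excellent local unique factorization domains. For a ring containing the rationals, normality is the only condition. In prime characteristic the canonical module must also be free if the residue field is $F$-finite, and normality suffices if it is not. In mixed characteristic the additional condition involves only the prime divisors of $p$. In every case the unique factorization domain can be chosen countable when the residue field is countable.
\end{abstract}

\maketitle

\section{Introduction}

Much of the structure of a local ring is lost on completion. One way to measure the loss is to fix a property and ask which complete local rings are completions of rings with that property. Lech \cite{lech} settled this question for integral domains. Heitmann \cite{heitmannUFD} settled it for unique factorization domains (UFDs): the completions of local UFDs are the fields, the complete discrete valuation rings, and the complete local rings of depth at least two in which no nonzero element of the prime subring is a zero divisor. The rings produced by these theorems are usually not excellent, and later work asks how much of this freedom remains among excellent rings. Completions of excellent domains were characterized in characteristic zero by Loepp \cite{loepp03}, and completions of countable excellent domains containing the rationals by Loepp and Yu \cite{LY}.

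For excellent UFDs, only partial results have been available. The completion $T$ must be normal. For certain normal $T$ containing the rationals, the constructions of \cite{BMSW} and \cite{FL} give UFDs that are ``almost excellent'': the formal fibers are geometrically regular, except possibly over primes of height one. In \cite{LY}, a countable excellent UFD is obtained when $T$ contains the rationals, has countable residue field, and is itself a UFD. Over the complex numbers, normal Gorenstein surface singularities \cite{PvS} and normal hypersurface singularities \cite{BN} are completions of UFDs essentially of finite type. In this paper we answer the question for all complete local rings.

\begin{restated}{Theorem \ref{thm:main}}
Let $T$ be a complete local ring with residue field $k$. Then $T$ is the completion of an excellent local UFD if and only if the following conditions hold:
\begin{enumerate}
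\item $T$ is a normal domain,
\item if $T$ has characteristic $p>0$ and $[k:k^p]<\infty$, then the canonical module of $T$ is free, and
\item if $T$ has mixed characteristic $(0,p)$, then $p$ factors evenly in $T$.
\end{enumerate}
In this case the UFD can be chosen to have cardinality at most $\max(\aleph_0,|k|)$.
\end{restated}

In particular, every complete normal local domain containing the rationals is the completion of an excellent UFD. Condition (3) says that the minimal primes of $pT$ can be grouped into principal divisors whose components are ramified in the same way; see Definition~\ref{def:even}. It holds whenever $T/pT$ is reduced, it has an explicit form whenever the ramification indices are prime to $p$ (Corollary~\ref{cor:tame}), and it can fail for hypersurfaces of dimension two. The cardinality bound gives the countable version of the theorem.

\begin{restated}{Corollary \ref{cor:countable}}
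A complete local ring $T$ is the completion of a countable excellent local UFD if and only if it satisfies conditions (1), (2), and (3) of Theorem~\ref{thm:main} and its residue field is countable.
\end{restated}

We build the UFD as a union of small subrings of $T$. The plan of keeping these subrings factorial while closing up their ideals is Heitmann's \cite{heitmannUFD}. The idea of adjoining generators for the components of singular loci comes from \cite{LY}, where it is in turn adapted from \cite{LM}. That idea is of no use in height one, since a prime element that generates a nonradical ideal of $T$ cannot be repaired once it is fixed. We therefore choose every new element so that no such prime element ever appears, using a Bertini theorem that treats all height one primes of $T$ at once. Conditions (2) and (3) enter through finitely many divisors that no generic choice can avoid.

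Section~\ref{sec:background} collects background. Section~\ref{sec:generic} proves the Bertini theorem. Section~\ref{sec:good} introduces the subfields used in the construction and explains the role of the canonical module, and Section~\ref{sec:mixed} deals with the prime divisors of $p$. Section~\ref{sec:main} contains the proof of the main theorem, its corollaries, and examples.

\section{Background}\label{sec:background}

Rings are commutative with identity. A \emph{quasi-local} ring has exactly one maximal ideal, and a \emph{local} ring is a Noetherian quasi-local ring. We abbreviate discrete valuation ring to DVR. The residue field of a prime $Q$ is written $k(Q)$, and that of a local ring $O$ is written $k(O)$. The module of absolute K\"ahler differentials of $R$ is $\Omega_R$. The unit ideal has infinite height. The letter $q$ always denotes a power of the prime $p$.

We recognize completions by the following criterion.

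\begin{proposition}[\cite{heitmannIso}, Proposition 1]\label{prop:machine}
Let $(T,M)$ be a complete local ring and let $A$ be a quasi-local subring with maximal ideal $A\cap M$. Suppose that $A\to T/M^2$ is surjective and that $IT\cap A=I$ for all finitely generated ideals $I$ of $A$. Then $A$ is Noetherian and $\widehat A\cong T$.
\end{proposition}

A local ring $A$ is excellent if and only if it is universally catenary and $\widehat A\otimes_A\ell$ is regular for every prime $P$ of $A$ and every finite extension $\ell$ of $k(P)$; see \cite{rotthaus}. Universal catenarity is automatic if $\widehat A$ is a domain \cite[Theorem 31.6]{matsumura}. If an excellent local ring is normal or reduced, then so is its completion \cite[Theorem 32.2]{matsumura}. Complete local rings are excellent, so algebras of finite type over them have closed singular loci.

Separable field extensions need not be algebraic. In characteristic $p$, an extension $\ell\subseteq E$ is separable if and only if $\ell$ and $E^p$ are linearly disjoint over $\ell^p$, and if and only if $\Omega_\ell\otimes E\to\Omega_E$ is injective \cite[Theorems 26.4 and 26.6]{matsumura}. We need a version of the last criterion for DVRs.

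\begin{lemma}\label{lem:diff}
Let $O\to V$ be a local homomorphism in characteristic $p$, where $O$ is a regular local ring and $V$ is a field or a DVR. Suppose that $\Omega_O\otimes k(V)\to\Omega_V\otimes k(V)$ is injective. Then either $O$ is a field, or $O$ is a DVR whose uniformizer is a uniformizer of $V$. In both cases $V/\fm_OV$ is geometrically regular over $k(O)$.
\end{lemma}

\begin{proof}
Since $\F_p$ is perfect, the sequence $0\to\fm_O/\fm_O^2\to\Omega_O\otimes k(O)\to\Omega_{k(O)}\to0$ is exact, and likewise for $V$ \cite[Theorems 25.2 and 26.9]{matsumura}. Hence $(\fm_O/\fm_O^2)\otimes k(V)$ injects into $\fm_V/\fm_V^2$, which proves the first assertion. If $O$ is a DVR, we divide by the differential of a uniformizer and find that $\Omega_{k(O)}\otimes k(V)\to\Omega_{k(V)}$ is injective, so $k(V)$ is separable over $k(O)$. If $O$ is a field, the hypothesis is the differential criterion for geometric regularity \cite[Tag 07E5]{stacks}.
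\end{proof}

A local homomorphism of DVRs is \emph{formally smooth} if it sends a uniformizer to a uniformizer and induces a separable extension of residue fields.

\begin{lemma}\label{lem:lift}
Let $U$ be a complete DVR and let $\ell'$ be a separable extension of $k(U)$. There is a formally smooth extension $U\subseteq U'$ of complete DVRs with $k(U')=\ell'$. If $U\to V$ is a local homomorphism to a complete DVR, then every $k(U)$-embedding $\ell'\to k(V)$ lifts to a $U$-algebra map $U'\to V$.
\end{lemma}

\begin{proof}
The ring $U'$ exists by \cite[Theorem 29.1]{matsumura}. By \cite[Theorems 26.9 and 28.10]{matsumura}, the map $U'\to k(V)$ lifts successively to each $V/\fm_V^i$.
\end{proof}

For the rest of this section, let $S$ be a complete local domain of characteristic $p$ with fraction field $E$ and residue field $k$. Assume that $S$ is \emph{$F$-finite}, that is, finite over $S^p$; this is equivalent to $[k:k^p]<\infty$. By Cohen's structure theorem, $[E:E^p]=p^n$ with $n=\dim S+\log_p[k:k^p]$.

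A \emph{$p$-basis} of a subring $O\subseteq E$ is a tuple $z$ in $O$ whose monomials $z^\alpha$, $0\le\alpha_i<p$, form a basis of $O$ over $O^p$. For each $q$, every $w\in O$ then has a unique expression
\[
w=\sum_{0\le\alpha_i<q}w_\alpha^q\,z^\alpha,\qquad w_\alpha\in O.
\]
We call the $w_\alpha$ the \emph{components of $w$ of level $q$}. If $S_Q$ is a DVR, a uniformizer together with lifts of a $p$-basis of $k(Q)$ is a $p$-basis of $S_Q$. Thus $\Omega_{S_Q}$ is free of rank $n$, and $z$ is a $p$-basis of $S_Q$ exactly when $dz_1,\dots,dz_n$ is a basis of $\Omega_{S_Q}$; see \cite[$0_{\mathrm{IV}}$, \S21.1]{EGA}.

A subfield $L\subseteq E$ is \emph{$p$-closed} if some $p$-basis of $E$ is a $p$-basis of $L$. The same is then true of every $p$-basis of $E$ that lies in $L$. For $w\in E$, let $L\gen w$ be the field generated by $L$ and the components of $w$ of all levels. It is the smallest $p$-closed field containing $L$ and $w$. (This closure is familiar from the theory of separably closed fields.) If a $p$-closed field $L$ contains a $p$-basis $z$ of $S_Q$, then $z$ is also a $p$-basis of $L\cap S_Q$. Replacing $z$ by another $p$-basis of $L\cap S_Q$ changes the components of a given level by an invertible matrix over $L\cap S_Q$.

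\begin{lemma}\label{lem:canonical}
If $S$ is normal, then $(\bigwedge^n\Omega_S)^{**}$ is a canonical module of $S$.
\end{lemma}

\begin{proof}
Write $S=P/\fp$ with $P$ a power series ring over $k$, and let $c=\height\fp$. The module $\Omega_P$ is free of rank $n+c$. Consider the open set on which $S$ is regular and $\Omega_S$ is locally free. There the ranks show that $\fp/\fp^2\to\Omega_P\otimes S\to\Omega_S$ is a short exact sequence of vector bundles. So on this set $\bigwedge^n\Omega_S\cong(\bigwedge^c\fp/\fp^2)^*\cong\Ext^c_P(S,P)$, by the fundamental local isomorphism \cite[III.7.2]{RD}. The set contains all primes of height one, and the canonical module $\Ext^c_P(S,P)$ is reflexive.
\end{proof}

\section{Generic Elements}\label{sec:generic}

Until Theorem~\ref{thm:main}, $T$ denotes a complete normal local domain of dimension at least two with residue field $k$. A set is \emph{small} if it is countable or has cardinality less than $|k|$.

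In this section $(S,M)$ is either $T$ or, when $T$ has mixed characteristic, the quotient of $T$ by a minimal prime of $pT$. We write $E=\Frac S$. The letter $Q$ denotes the zero ideal or, when $S=T$, a prime of height one with normalized valuation $v_Q$. For a subfield $L\subseteq E$, put $L_Q=L\cap S_Q$. This ring is either $L$ or a DVR.

There are three cases: $S$ has characteristic zero, $S$ is $F$-finite, or $S$ has characteristic $p$ and $[k:k^p]=\infty$. We call the last one the \emph{non-$F$-finite} case. In the $F$-finite case, any statement about genericity over $L$ at $Q$ presupposes that $L$ is $p$-closed and contains a $p$-basis of $S_Q$. The \emph{tuples} of $w\in S_Q$ are then its tuples of components with respect to such a $p$-basis, one tuple for each level. In the other two cases, the only tuple of $w$ is $(w)$, and $L\gen w$ means $L(w)$.

\begin{definition}\label{def:generic}
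An element $w\in S_Q$ is \emph{generic over $L$ at $Q$} if the following hold.
\begin{itemize}
\item[(G1)] For every tuple $\bw$ of $w$, the kernel of the map $L_Q[Y]\to k(Q)$, $Y\mapsto\bw$, has height at most $\height Q$.
\item[(G2)] If $S$ has characteristic zero, $Q\ne0$, and $L_Q=L$, then $v_Q(f(w))\le1$ for every irreducible $f\in L[Y]$.
\item[(G3)] In the non-$F$-finite case, $dw$ is not in the span of $dL_Q$ in $\Omega_{S_Q}\otimes k(Q)$.
\end{itemize}
\end{definition}

For $Q=0$, condition (G1) says that each tuple is algebraically independent over $L$. If $L_Q\neq L$, it says that the residue of each tuple is algebraically independent over $k(L_Q)$.

We will look for generic elements in prescribed cosets. A \emph{box} is a coset $s+I$, where $s\in E$ and $I\subset E$ is a nonzero finitely generated $S$-module. It is \emph{full at $Q$} if $s\in S_Q$ and $I_Q=S_Q$. Every box is full at $0$. Since $Q\neq M$, a sub-box $s'+M^\nu I$ is full at the same primes as $s+I$. There are too many primes to avoid them one at a time, so we use the following device.

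\begin{definition}\label{def:test}
An \emph{operator} is a map $D\colon E\to E^m$ of one of two kinds.
\begin{itemize}
\item[(a)] In characteristic $p$: $D$ is $E^q$-linear for some $q$, and $D(S)$ lies in a finitely generated $S$-module.
\item[(b)] In characteristic zero: $Dw=w$ or $Dw=(w,\partial w)$, where $\partial$ is a derivation with $\partial S\subseteq S$ that kills a fixed coefficient field or coefficient ring $\Lambda$ of $S$.
\end{itemize}
It is \emph{nondegenerate at $Q$} if the $S_Q$-span of $D(S_Q)$ is $S_Q^m$. A \emph{test} is a pair $(D,\cH)$, where $\cH$ is a family of finite subsets of $E[Y_1,\dots,Y_m]$, and $\cH$ is finite or of cardinality less than $|k|$. An element $w\in S_Q$ \emph{fails} the test at $Q$ if $D$ is nondegenerate at $Q$ and some $H\in\cH$ satisfies
\[
H\subseteq S_Q[Y],\qquad \height HS_Q[Y]>\height Q,\qquad h(Dw)\in QS_Q\ \text{ for all }h\in H.
\]
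Otherwise $w$ \emph{passes} the test at $Q$.
\end{definition}

\begin{lemma}\label{lem:shrink}
Given a test and a box $s+I$, there are $s'\in s+I$ and $\nu\ge1$ such that every element of $s'+M^\nu I$ passes the test at every $Q$ at which $s+I$ is full.
\end{lemma}

\begin{proof}
By shrinking twice, we may restrict attention to primes of one height $r-1$, where $r\in\{1,2\}$ and $r\le\delta:=\dim S$. Let $W$ be the $S$-module spanned by $D(I)$. Choose $a_1,\dots,a_n\in I$ such that the $Da_j$ generate $W$. By a \emph{constant} we mean a $q$-th power in $S$ in case (a), and an element of $\Lambda$ in case (b). Thus $D$ commutes with multiplication by constants.

We record two properties of $W$. First,
\begin{equation}\label{eq:cont}
\text{for each $\nu$ there is $\nu'$ with }D(M^{\nu'}I)\subseteq M^\nu W.
\end{equation}
In case (a), choose $M^{\nu'}$ inside the ideal generated by the $q$-th powers of elements of $M^\nu$. In case (b), use the Leibniz rule and the fact that $(0,a\,\partial y)=D(ya)-yDa\in W$ for $a\in I$ and $y\in S$.

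Second, if $I_Q=S_Q$ and $D$ is nondegenerate at $Q$, then $W_Q=S_Q^m$. In case (a), each $w\in S_Q$ satisfies $y^qw\in I$ for some $y\in S\setminus Q$, and $Dw=y^{-q}D(y^qw)$. For $D=(\mathrm{id},\partial)$, choose $a\in I$ and $y\in S$ such that $a$ and $\partial y$ are units at $Q$; then $Da$ and $D(ya)$ have determinant $a^2\partial y$. For $D=\mathrm{id}$ the claim is clear.

For $H\in\cH$, let $H'\subseteq E[C_1,\dots,C_n]$ be the result of substituting $Y=Ds+\sum C_jDa_j$. Let $\fa_H$ be the intersection of those minimal primes of $H'S[C]\cap S[C]$ that have height at least $r$. Then $\height\fa_H\ge r$.

Suppose that the box is full at $Q$, that $D$ is nondegenerate at $Q$, and that $H$ generates an ideal of height at least $r$ in $S_Q[Y]$. The substitution makes $S_Q[C]$ a polynomial ring over $S_Q[Y]$. Hence $H'S_Q[C]$ has height at least $r$, and its radical is $\fa_HS_Q[C]$. It follows that if $Dw=Ds+\sum c_jDa_j$ with $c\in S^n$ and $\height\fa_H(c)\ge r$, then some $h(Dw)$ is a unit at $Q$. In view of \eqref{eq:cont}, it is now enough to find $s'\in s+I$, $c\in S^n$, and $\nu$ such that
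\begin{equation}\label{eq:goal}
Ds'=Ds+\sum c_jDa_j,\qquad\height\fa_H(c')\ge r\ \text{ for all $H\in\cH$ and all }c'\equiv c\bmod M^\nu.
\end{equation}

\emph{Suppose that $k$ is infinite.} The local ring $S[C]_{MS[C]}$ has dimension $\delta$. So for each $H$ there are $y_1,\dots,y_{\delta-r}\in MS[C]$, a polynomial $P_H\notin MS[C]$, and an integer $N$ with
\[
P_HM^N\subseteq\fa_H+(y_1,\dots,y_{\delta-r}).
\]
If $P_H(c')$ is a unit, this gives $\dim S/\fa_H(c')\le\delta-r$. Since $S$ is a catenary domain, $\height\fa_H(c')\ge r$. The residues of the constants form a subset of $k$ of cardinality $|k|>|\cH|$. Choosing one coordinate at a time, we find a tuple $c$ of constants at which every $P_H$ is a unit. Then \eqref{eq:goal} holds with $s'=s+\sum c_ja_j$ and $\nu=1$.

\emph{Suppose that $k$ is finite.} Then $\cH$ is finite. Let $\fa$ be the product of the $\fa_H$. It suffices to find $s'$ and $c$ that satisfy the equation in \eqref{eq:goal} and $\height\fa(c)\ge r$. Indeed, we can then choose $y_1,\dots,y_{\delta-r}\in M$ and $\nu$ with $M^{\nu-1}\subseteq\fa(c)+(y_1,\dots,y_{\delta-r})$, and by Nakayama's lemma this inclusion persists for $c'\equiv c\bmod M^\nu$.

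We specialize the variables one at a time, using the following observation. If $C_1-c_1$ lies in no minimal prime of $\fa$ of height exactly $r$, then $\fa(c_1,C_2,\dots,C_n)$ again has height at least $r$.

Assume first that $S$ has characteristic $p$. A prime of height $r$ that contains some $C_1-c_1$ contracts to a prime of $S$ of height less than $r$, which is not $M$. Choose $y\in M$ outside the finitely many contractions that arise in this way from minimal primes of $\fa$. The constants $y^q,y^{2q},\dots$ are distinct modulo each of these contractions, so one of them serves as $c_1$. Continue with the other variables, and put $s'=s+\sum c_ja_j$.

Assume now that $S$ has characteristic zero, so that it has mixed characteristic. If $r=1$, put $c^0=0$. If $r=2$, use prime avoidance to choose $h\in\fa$ that is nonzero modulo every minimal prime of $pS$, and $y\in M$ outside these primes. We can then choose $c^0_1,\dots,c_n^0$ among $y^p,y^{2p},\dots$ so that $h(c^0)$ lies in none of these primes. By the Leibniz rule, $D(y^{pi}a)\equiv y^{pi}Da\bmod pW$ for $a\in I$. Hence $s^1=s+\sum c^0_ja_j$ satisfies $Ds^1=Ds+\sum c_j^1Da_j$ for some $c^1\equiv c^0\bmod p$.

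Distinct integers differ by a unit of $S[1/p]$. Applying the observation to the ideal $\fa(c^1+pC)$ of $S[1/p][C]$, we find $c^2\in\Z^n$ such that $\fa(c^1+pc^2)S[1/p]$ has height at least $r$. Put $c=c^1+pc^2$ and $s'=s^1+p\sum c^2_ja_j$. Since $c\equiv c^0\bmod p$, the ideal $\fa(c)$ also lies in no prime of height less than $r$ that contains $p$. Thus $\height\fa(c)\ge r$.
\end{proof}

We next show that countably many tests detect genericity.

\begin{lemma}\label{lem:tests}
For each small subfield $L\subseteq E$ there is a countable set of tests such that, for every $Q$, an element of $S_Q$ that passes all of them at $Q$ is generic over $L$ at $Q$.
\end{lemma}

\begin{proof}
We will name countably many operators and a small field $L'\supseteq L$. For each operator we use all finite subsets $H$ of $L'[Y]$. These form a small family, and a small family can be divided among countably many tests. Let $w$ pass all these tests at $Q$.

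\emph{Condition (G1).} Outside the $F$-finite case, use $D=\mathrm{id}$. In the $F$-finite case, use $Dw=(w_\alpha^q)_\alpha$ for all $q$ and for finitely many $p$-bases in $L$. Finitely many suffice, because a $p$-basis of $E$ is a $p$-basis of $S_Q$ for all but finitely many $Q$. The operator is nondegenerate at $Q$ when the chosen $p$-basis is a $p$-basis of $S_Q$.

Let $H$ generate the kernel of $L_Q[Y]\to k(Q)$, $Y\mapsto Dw$. As $S_Q$ is flat over $L_Q$, the height of $HS_Q[Y]$ is at least the height of this kernel. Since $w$ passes, the kernel has height at most $\height Q$. This gives (G1); in the $F$-finite case we also use that $L_Q[Y]$ is finite and free over $L_Q[Y_1^q,\dots,Y_m^q]$. Outside the $F$-finite case, the same argument gives (G1) over $L'$.

\emph{Condition (G2).} Here $S=T$ is finite over a power series ring over $\Lambda$ in at least one variable. Extending a partial derivative to $E$ and clearing denominators, we obtain a nonzero derivation $\partial$ of $T$ that kills $\Lambda$. Use $D=(\mathrm{id},\partial)$, and let $L'$ contain $\partial L$ and a nonzero element of $\partial T$. Suppose that $Q\neq0$ and $L_Q=L$, and let $f\in L[Y_1]$ be irreducible.

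If $\partial T\subseteq Q$, then $L'_Q\ne L'$. By (G1) over $L'$, the residue of $w$ is transcendental over $k(L'_Q)\supseteq L$, so $f(w)$ is a unit. Otherwise $D$ is nondegenerate at $Q$. Let $f^\partial$ be obtained by applying $\partial$ to the coefficients of $f$, and put
\[
H=\{f(Y_1),\ f^\partial(Y_1)+f'(Y_1)Y_2\}.
\]
Since $f'$ is a unit modulo $f$, this is a regular sequence in $T_Q[Y_1,Y_2]$. Its values at $Dw$ are $f(w)$ and $\partial(f(w))$. If $v_Q(f(w))\ge2$, both lie in $QT_Q$, and $w$ fails.

\emph{Condition (G3).} We first construct derivations $\partial_1,\partial_2,\dots$ of $S$ and elements $b_1,b_2,\dots$ of $S$ such that $\partial_ib_j$ is $1$ for $i=j$ and $0$ for $i\neq j$. Since $\Omega_k$ has infinite dimension, there are derivations $\theta_i$ of $k$ and elements $b_j\in k$ with this property. Write $S=k[[X]]/(f_1,\dots,f_t)$ and let $\theta_i$ act on the coefficients of power series. The submodule of $S^t$ generated by the vectors $(\theta_if_1,\dots,\theta_if_t)$ is generated by those with $i\le i_0$, for some $i_0$. So for $i>i_0$, a derivation of the form $\theta_i-\sum_{j\le i_0}a_{ij}\theta_j$, with $a_{ij}\in k[[X]]$, preserves $(f_1,\dots,f_t)$. These derivations and the $b_j$ with $j>i_0$ are as required, after renumbering.

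Use the operators $D=(\partial_1,\dots,\partial_m)$ for all $m$. They are nondegenerate at every $Q$. Let $L'$ contain every $\partial_iL$. Suppose that $dw$ lies in the span of $da_1,\dots,da_h$ with $a_i\in L_Q$, and take $m=h+2$. Modulo $Q$, the vector $Dw$ lies in the span of the $Da_i$. After discarding some $a_i$, we may assume that the $Da_i$ are independent modulo $Q$. Let $H$ consist of the maximal minors of the matrix whose columns are the $Da_i$ and $Y$. Then $HS_Q[Y]$ has height at least two, and $H$ vanishes at $Dw$ modulo $Q$. Thus $w$ fails, a contradiction.
\end{proof}

\begin{proposition}\label{prop:bertini}
Let $B$ be a box. Suppose that finitely many triples $(L,\sigma,\gamma)$ are given, with $L$ a small subfield of $E$, $\sigma\in E$, and $\gamma\in E^\times$. Then there is $s\in B$ such that, for each triple, $(s-\sigma)/\gamma$ is generic over $L$ at every $Q$ at which $(B-\sigma)/\gamma$ is full.
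\end{proposition}

\begin{proof}
Arrange the tests from Lemma~\ref{lem:tests}, for all the triples, in one sequence. Apply Lemma~\ref{lem:shrink} to each in turn, after translating the current box by $-\sigma$ and dividing it by $\gamma$. This gives a decreasing sequence of boxes in $B$ whose diameters tend to zero in the $M$-adic topology. By completeness they have a common element $s$.
\end{proof}

\section{Good Subfields}\label{sec:good}

From now on $M$ is the maximal ideal of $T$, $E=\Frac T$, and $\cP$ is the set of height one primes of $T$.

Our UFD will have the form $K\cap T$, where $K$ is the union of a chain of small subfields of $E$. Unique factorization, and the regularity of the formal fibers at primes of $T$ of height at most one, can both be read from the rings $K_Q$ with $Q\in\cP\cup\{0\}$. We encode these properties in Definition~\ref{def:good}, and show in Lemma~\ref{lem:extend} that they survive the adjunction of a generic element. In the $F$-finite case it takes some work to find a first field with these properties; this is done in Proposition~\ref{prop:start}. Primes of larger height impose no such constraints and are left to Section~\ref{sec:main}.

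Let $K$ be a subfield of $E$. Call $Q\in\cP$ a \emph{$K$-prime} if $K_Q\ne K$. Call $Q,Q'\in\cP$ \emph{$K$-equivalent} if $K_Q=K_{Q'}$. The equivalence class of a $K$-prime is finite, because a nonzero element of $E$ has only finitely many zeros.

\begin{definition}\label{def:good}
Let $\cX\subseteq\cP$. The field $K$ is \emph{factorial on $\cX$} if for each $K$-prime $Q\in\cX$ there is $\pi\in K$ such that, for all $Q'\in\cX$, the value $v_{Q'}(\pi)$ is $1$ when $Q'$ is $K$-equivalent to $Q$ and $0$ otherwise. It is \emph{good on $\cX$} if it is factorial on $\cX$ and, in addition:
\begin{itemize}
\item[(a)] in the $F$-finite case, $K$ is $p$-closed and contains a $p$-basis of $T_Q$ for each $Q\in\cX$;
\item[(b)] in the non-$F$-finite case, $\Omega_{K_Q}\otimes k(Q)\to\Omega_{T_Q}\otimes k(Q)$ is injective for each $Q\in\cX\cup\{0\}$.
\end{itemize}
\end{definition}

In case (a), the rings $K_Q$ and $T_Q$ have a common $p$-basis, so the map in (b) is bijective. Lemma~\ref{lem:diff} therefore applies to $K_Q\to T_Q$ in both cases.

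\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The union of a chain of fields that are good on $\cX$ is good on $\cX$.
\item If $K$ is factorial on $\cP$, then $R=K\cap T$ is a quasi-local UFD with fraction field $K$ and maximal ideal $R\cap M$. For $Q\in\cP$, the ideal $Q\cap R$ is principal and $R_{Q\cap R}=K_Q$.
\item Suppose that $K$ is factorial on $\cX$ and that $\cP\setminus\cX$ is a disjoint union of finite sets $C_1,\dots,C_r$. Suppose also that the primes in each $C_j$ are $K$-equivalent, and that $K$ contains an element $\pi_j$ with divisor $\sum_{Q\in C_j}Q$. Then $K$ is factorial on $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K=\bigcup K_i$ and let $Q\in\cX$ be a $K$-prime. The $K_i$-equivalence classes of $Q$ decrease with $i$, are eventually finite, and intersect in its $K$-equivalence class. So the two classes agree for large $i$, and an element $\pi$ that works for such a $K_i$ works for $K$. Conditions (a) and (b) pass to direct limits.

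(2) Choose one element $\pi$ for each class of $K$-primes. An element of $K^\times$ has constant valuation on each class, since the primes in the class induce the same DVR of $K$, with common uniformizer $\pi$. So every element of $K^\times$ is uniquely a product of powers of the $\pi$'s and an element of $K$ with trivial divisor. As $T$ is normal, the last factor is a unit of $T$ and of $R$. All the assertions follow.

(3) The element $\pi_j$ shows that $C_j$ is a full equivalence class, and it serves for that class. If $\pi$ serves on $\cX$ for a prime in $\cX$, then its valuation is constant on each $C_j$, and we correct it by powers of the $\pi_j$. (This is a form of Nagata's criterion for factoriality.)
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $w$ be generic over $L$ at $0$ and at $Q\in\cP$. Let $\bw$ be a tuple of $w$, and let $\fq=L_Q[\bw]\cap QT_Q$. Then $L(\bw)_Q=L_Q[\bw]_\fq$. If $Q$ is an $L$-prime, then $\fq$ is generated by the maximal ideal of $L_Q$. Consequently, $L$-equivalent $L$-primes at which $w$ is generic are also $L\gen w$-equivalent.
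\end{lemma}

\begin{proof}
By (G1), $L_Q[\bw]$ is a polynomial ring over a field or a DVR, and $\height\fq\le1$. So $L_Q[\bw]_\fq$ is a valuation ring of $L(\bw)$ dominated by $T_Q$, and it must equal $L(\bw)_Q$. If $Q$ is an $L$-prime, then $\fq$ contains, and hence equals, the height one prime generated by the maximal ideal of $L_Q$. The last assertion follows because the ring $L_Q[\bw]$ depends only on $L_Q$, $w$, and the level.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $K$ be good on $\cX$ and let $s\in E$ be generic over $K$ at $0$. Suppose that for each $Q\in\cX$ there are $\sigma_Q\in K$ and $\gamma_Q\in K^\times$, depending only on $K_Q$, such that $w_Q=(s-\sigma_Q)/\gamma_Q$ is generic over $K$ at $Q$. Then $K'=K\gen s$ is good on $\cX$.
\end{lemma}

\begin{proof}
The tuples of $w_Q$ are obtained from those of $s$ by invertible affine substitutions over $K$. So $w_Q$ is generic at $0$, and its tuple of level $q$ generates over $K$ a polynomial ring $B^{(q)}$ that does not depend on $Q$. Let $K^{(q)}=\Frac B^{(q)}$, so that $K'$ is the increasing union of the $K^{(q)}$. Outside the $F$-finite case, read $B^{(q)}=K[s]$ for all $q$.

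Condition (a) of Definition~\ref{def:good} clearly holds for $K'$. In the non-$F$-finite case, $K'_Q$ is a localization of the polynomial ring $K_Q[w_Q]$ by Lemma~\ref{lem:gauss}. Hence
\[
\Omega_{K'_Q}\otimes k(Q)=(\Omega_{K_Q}\otimes k(Q))\oplus k(Q)\,dw_Q,
\]
and (b) follows from (G3). The same argument, with $s$ in place of $w_Q$, applies at $0$.

Next, $K'$ contains a uniformizer of $T_Q$ for every $K'$-prime $Q\in\cX$. In characteristic $p$ this follows from Lemma~\ref{lem:diff}. In characteristic zero it follows from the factoriality of $K$ if $Q$ is a $K$-prime, and from Lemma~\ref{lem:gauss} and (G2) if it is not.

It remains to prove that $K'$ is factorial on $\cX$. All primes in the rest of the proof lie in $\cX$. By Lemma~\ref{lem:gauss}, the $K$-equivalence class of a $K$-prime is also its $K'$-equivalence class, so the old element $\pi$ still serves.

Let $Q$ be a $K'$-prime that is not a $K$-prime, and let $C$ be its $K'$-equivalence class. Take $q$ so large that $C$ is also the $K^{(q)}$-equivalence class of $Q$ and that $K^{(q)}$ contains a uniformizer for each prime in $C$. By Lemma~\ref{lem:gauss}, $K^{(q)}_Q$ is the localization of $B^{(q)}$ at an irreducible polynomial $f$. Then $f$ has valuation $1$ at every prime in $C$. If $Q'$ is not a $K$-prime and $v_{Q'}(f)>0$, the same lemma shows that $K^{(q)}_{Q'}=B^{(q)}_{(f)}$, so $Q'\in C$. Finally, the valuation of $f$ is constant on each class of $K$-primes, and it is zero on all but finitely many classes. Multiplying $f$ by suitable powers of the elements $\pi$ attached to these classes gives the required element for $C$.
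\end{proof}

If $T$ contains $\Q$, or in the non-$F$-finite case, the prime field is good on $\cP$. In the $F$-finite case, a good field must contain a $p$-basis $x$ of $E$, and we have to control the zeros of $dx_1\wedge\dots\wedge dx_n$. We do this by making all of them equivalent.

\begin{proposition}\label{prop:start}
Suppose that $T$ is $F$-finite and has a free canonical module. Then $E$ has a countable subfield that is good on $\cP$.
\end{proposition}

\begin{proof}
Let $[E:E^p]=p^n$, and note that $n\ge\dim T\ge2$. By Lemma~\ref{lem:canonical}, the module $(\bigwedge^n\Omega_T)^{**}$ has a generator $\omega$. For $x\in T^n$, define $J(x)\in T$ by $dx_1\wedge\dots\wedge dx_n=J(x)\omega$. Then $x$ is a $p$-basis of $T_Q$ if and only if $J(x)\notin Q$.

Fix $z\in T^n$ with $J(z)\neq0$. Let $L$ be a countable $p$-closed field that contains $z$, $J(z)$, and finitely many elements of $T$ whose differentials generate $\Omega_T$. Then $L$ contains a $p$-basis of every $T_Q$, and $z$ is such a $p$-basis unless $Q$ is an $L$-prime.

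\emph{Claim.} Let $L'\supseteq L$ be countable and $p$-closed. Let $x_1,\dots,x_n\in T$, and put $L'_i=L'\gen{x_1}\cdots\gen{x_i}$. Suppose that each $x_i$ is generic over $L'_{i-1}$ at every $Q\in\cP\cup\{0\}$. Then $J(x)\ne0$, and no $L'$-prime contains $J(x)$. Moreover, $J(x)\in L'_n$, the primes in $\cP$ containing $J(x)$ are $L'_n$-equivalent, and $J(x)$ has valuation $1$ at each of them.

To prove the claim, fix $Q\in\cP$ and a $p$-basis $z'$ of $T_Q$ in $L'$, taking $z'=z$ if $Q$ is not an $L'$-prime. Fix $q\geq p$, and let $Z_{i\alpha}=x_{i\alpha}^q$ be the $q$-th powers of the level $q$ components of the $x_i$. They are algebraically independent over $L'$. Let $\fq=L'_Q[Z]\cap QT_Q$.

By (G1), the residues of the components of $x_i$ are algebraically independent over the residue field of $(L'_{i-1})_Q$, with one possible exception. The exception occurs when $Q$ is an $L'_i$-prime but not an $L'_{i-1}$-prime, and then the transcendence degree drops by at most one. This can happen for at most one $i$, and it cannot happen if $Q$ is an $L'$-prime. Hence $\height\fq\le1$, and $\fq$ is generated by the maximal ideal of $L'_Q$ if $Q$ is an $L'$-prime.

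Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. We have
\[
\frac{\partial x_i}{\partial z'_j}=\sum_\alpha\alpha_j\,(z')^{\alpha-e_j}Z_{i\alpha}.
\]
The variable $Z_{i,e_j}$ occurs in this linear form with coefficient $1$, and it occurs in none of the others. So the $n^2$ forms are linearly independent over $L'$ and over $k(L'_Q)$. Their determinant $\Delta=J(x)/J(z')$ is therefore an irreducible form of degree $n$ in $L'[Z]$, and it is nonzero modulo the maximal ideal of $L'_Q$. It follows that $J(x)\neq0$, and that $J(x)\notin Q$ if $Q$ is an $L'$-prime. The same formula computed with $z$ shows that $J(x)\in L'_n$.

Now let $Q$ contain $J(x)$. Then $L'_Q=L'$, $z'=z$, and $\fq=(\Delta)$. Thus $Q$ induces the valuation ring $L'[Z]_{(\Delta)}$ on $L'(Z)$. The field generated by the components $x_{i\alpha}$ is purely inseparable over $L'(Z)$, so the valuation ring induced on it is also independent of $Q$. Letting $q$ grow shows that all such $Q$ are $L'_n$-equivalent.

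Finally, take $q=p$ and suppose that $v_Q(\Delta)\ge2$. The derivation $\partial=\partial/\partial z_2$ preserves $T_Q$ and $L'$ and kills every $Z_{i\alpha}$. So $\partial\Delta$ is obtained by differentiating the coefficients of $\Delta$, and it lies in $\fq=(\Delta)$. Comparing degrees gives $\partial\Delta=c\Delta$ with $c\in L'$. The coefficient of $\prod_iZ_{i,e_i}$ in $\Delta$ is $1$, so $c=0$. But the coefficient of $Z_{1,e_1+e_2}\prod_{i\ge2}Z_{i,e_i}$ is $z_2$, and $\partial z_2=1$. This contradiction proves the claim.

By Proposition~\ref{prop:bertini}, we can choose $x$ as in the claim with $L'=L$. Write $J=J(x)$ and $L_1=L\gen{x_1}\cdots\gen{x_n}$. Let $C$ be the set of primes in $\cP$ containing $J$, and let $\cX=\cP\setminus C$.

The field $K_0=\F_p(x)$ is $p$-closed, and $x$ is a $p$-basis of $T_Q$ for $Q\in\cX$. For such $Q$, apply Lemma~\ref{lem:diff} to the localization of the polynomial ring $\F_p[x]$ at $Q\cap\F_p[x]$. We find that $Q\cap\F_p[x]$ is zero or is generated by an irreducible polynomial of valuation $1$ at $Q$. Hence $K_0$ is good on $\cX$.

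Next, use Proposition~\ref{prop:bertini} to choose $u\in1+M$ such that $u$ is generic over $L_1$ at all $Q\in\cP\cup\{0\}$ and $Ju$ is generic over $K_0$ at all $Q\in\cX\cup\{0\}$. Put $L_2=L_1\gen u$ and $K_1=K_0\gen{Ju}\subseteq L_2$. Then choose $y_1,\dots,y_n\in T$ in turn, so that $y_i$ is generic over $L_2\gen{y_1}\cdots\gen{y_{i-1}}$ at all $Q\in\cP\cup\{0\}$, and over $K_1\gen{y_1}\cdots\gen{y_{i-1}}$ at all $Q\in\cX\cup\{0\}$. Put $K=K_1\gen{y_1}\cdots\gen{y_n}$.

By Lemma~\ref{lem:extend}, $K$ is good on $\cX$. By the claim and Lemma~\ref{lem:gauss}, the primes in $C$ are equivalent over $L_2\gen{y_1}\cdots\gen{y_n}$, and hence over its subfield $K$. The element $Ju\in K$ has divisor $\sum_{Q\in C}Q$, so $K$ is factorial on $\cP$ by Lemma~\ref{lem:basic}(3). The primes in $C$ are $L_2$-primes, so the claim, applied to $L_2$ and $y$, shows that $y$ is a $p$-basis of $T_Q$ for each $Q\in C$. Thus $K$ is good on $\cP$.
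\end{proof}

\section{The Prime Divisors of $p$}\label{sec:mixed}

In mixed characteristic, every subfield of $E$ contains $p$, whose divisor we are not free to choose. The following condition is what we need in order to factor it.

\begin{definition}\label{def:even}
Let $T$ be a complete normal local domain of mixed characteristic $(0,p)$, of any positive dimension. We say that \emph{$p$ factors evenly in $T$} if the minimal primes of $pT$ can be partitioned into sets $C_1,\dots,C_r$ such that, for each $j$,
\begin{enumerate}
\item the ideal $\bigcap_{Q\in C_j}Q$ is principal, and
\item there is a DVR $U_j$ that admits a formally smooth map to $\widehat{T_Q}$ for every $Q\in C_j$.
\end{enumerate}
\end{definition}

In this section $T$ again has dimension at least two, and $p$ factors evenly in $T$. Fix the sets $C_j$ and generators $\pi_j$ of the ideals in (1). We will keep the primes of each $C_j$ equivalent by enlarging $U_j$ along with our subfield.

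\begin{definition}\label{def:frame}
A \emph{frame} consists of complete DVRs $U_1,\dots,U_r$ with small residue fields $\ell_1,\dots,\ell_r$, together with formally smooth maps $\varphi_Q\colon U_j\to\widehat{T_Q}$ for $Q\in C_j$. If $[k:k^p]<\infty$, we also require the image of $\ell_j$ to be $p$-closed in each $k(Q)$. An \emph{extension} of the frame is a frame $(U_j',\varphi'_Q)$ such that $U_j\subseteq U'_j$ and $\varphi'_Q$ extends $\varphi_Q$.

An element $s\in E$ is \emph{rational} for the frame if for each $j$ there is $\sigma_j\in\Frac U_j$ with $\varphi_Q(\sigma_j)=s$ for all $Q\in C_j$. A box $s+I$ is \emph{rational} if for each $j$ there are $\sigma_j\in\Frac U_j$ and $N_j\in\Z$ such that
\[
IT_Q=(QT_Q)^{N_j}\quad\text{and}\quad v_Q(s-\varphi_Q(\sigma_j))\ge N_j\qquad\text{for all }Q\in C_j.
\]
\end{definition}

The rational elements form a subfield of $E$, over which the primes in each $C_j$ are equivalent. If $s+I$ is a rational box, then so is each sub-box $s'+M^\nu I$. A chain of frames has a \emph{limit}, obtained by completing the unions of the $U_j$. The limit is a frame provided that its residue fields are small.

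\begin{lemma}\label{lem:frame}
There is a frame whose residue fields are countable.
\end{lemma}

\begin{proof}
Start with the DVR $U=U_j$ of Definition~\ref{def:even} and the subfield of $\Frac U$ generated by a uniformizer. Consider the residue field of the intersection of this subfield with $U$. For each finite subset of it that is linearly dependent over $k(U)^p$, choose a relation and adjoin lifts of the $p$-th roots of its coefficients. After repeating this countably many times, we have a countable DVR inside $U$, with the same uniformizer, over whose residue field $k(U)$ is separable. Replace $U_j$ by the completion of this DVR.

If $[k:k^p]<\infty$, then the spaces $\Omega_{k(Q)}$ with $p\in Q$ all have the same finite dimension, since the rings $T/Q$ have the same dimension and residue field. If $\Omega_{\ell_j}$ has smaller dimension, choose for each $Q\in C_j$ an element $\xi_Q\in k(Q)$ whose differential is outside the span of $d\ell_j$. Then $\xi_Q$ is transcendental over $\ell_j$, and $k(Q)$ is separable over $\ell_j(\xi_Q)$. By Lemma~\ref{lem:lift}, we can enlarge $U_j$ so that its residue field becomes $\ell_j(\xi)$, with $\xi\mapsto\xi_Q$. After finitely many steps, $\ell_j$ is $p$-closed in each $k(Q)$.
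\end{proof}

The next lemma determines one more digit, in the expansions along the divisors of $p$, of the element that we are going to adjoin. Put $\Pi=\pi_1\cdots\pi_r$.

\begin{lemma}\label{lem:digit}
Let $s+I$ be a rational box. There is $s'\in s+I$ such that $s'+\Pi I$ is rational for an extension of the frame whose residue fields are countably generated over the $\ell_j$.
\end{lemma}

\begin{proof}
Let $\varpi_j$ be a uniformizer of $U_j$. For $Q\in C_j$ and $t\in s+I$, let $\rho_Q(t)\in k(Q)$ be the residue of
\[
\frac{t-\varphi_Q(\sigma_j)}{\varphi_Q(\varpi_j)^{N_j}}.
\]
The map $\rho_Q$ sends $s+I$ onto a box $\rho_Q(s)+\bar I$ for the ring $S=T/Q$. It sends each sub-box $t+M^\nu I$ onto $\rho_Q(t)+M^\nu\bar I$. We may therefore apply Lemmas~\ref{lem:shrink} and~\ref{lem:tests} to the finitely many rings $T/Q$ in turn, as in the proof of Proposition~\ref{prop:bertini}. We obtain $s'\in s+I$ such that, for all $j$ and all $Q\in C_j$, the element $\rho_Q(s')$ is generic over $\ell_j$ at the zero ideal of $T/Q$.

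Fix $j$. The tuples of $\rho_Q(s')$ are algebraically independent over $\ell_j$. In the $F$-finite case, the components of one level are expressed in terms of those of the next level by formulas that involve only a $p$-basis of $\ell_j$. Hence the fields $\ell_j\gen{\rho_Q(s')}$, $Q\in C_j$, can all be identified with one extension $\ell_j'$ of $\ell_j$, in such a way that the $\rho_Q(s')$ become one element $\xi_j$. Each $k(Q)$ is separable over $\ell'_j$, by (G3) in the non-$F$-finite case and because $\ell'_j$ is $p$-closed in the $F$-finite case. Also $\ell'_j$ is separable over $\ell_j$, being a subfield of $k(Q)$.

Lemma~\ref{lem:lift} now gives an extension $(U'_j,\varphi'_Q)$ of the frame with residue fields $\ell'_j$. Lift $\xi_j$ to $\tilde\xi_j\in U'_j$. The elements $\sigma_j+\varpi_j^{N_j}\tilde\xi_j$ and the integers $N_j+1$ show that $s'+\Pi I$ is rational.
\end{proof}

\section{Completions of Excellent Local UFDs}\label{sec:main}

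We now carry out the construction. Until Theorem~\ref{thm:main}, we assume that the canonical module of $T$ is free if $T$ is $F$-finite, and that $p$ factors evenly if $T$ has mixed characteristic. Let $\cX=\cP$ if $T$ contains a field. In mixed characteristic, let $\cX$ be the set of primes in $\cP$ that do not contain $p$.

\begin{definition}
A small subfield $K\subseteq E$ is \emph{admissible} if it is good on $\cX$ and, in mixed characteristic, contains a generator of each ideal $\pi_jT$ and is equipped with a frame for which all its elements are rational. The \emph{size} of $K$ is the largest of $\aleph_0$, $|K|$, and the $|\ell_j|$. An extension of admissible fields is understood to include an extension of frames.
\end{definition}

By Lemma~\ref{lem:basic}(3), an admissible field is good on all of $\cP$. By Lemma~\ref{lem:basic}(1), the union of a chain of admissible fields, with the limit frame, is admissible as long as it and its residue fields $\ell_j$ are small.

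We say that a box $B$ is \emph{locally trivial over $K$} if each $Q\in\cX$ can be assigned a pair $(\sigma_Q,\gamma_Q)\in K\times K^\times$ such that $(B-\sigma_Q)/\gamma_Q$ is full at $Q$, where the pair depends only on $K_Q$ and only finitely many pairs occur.

\begin{lemma}\label{lem:adjoin}
Let $K$ be small and good on $\cX$, and let the box $B$ be locally trivial over $K$. In mixed characteristic, suppose that $B$ and all elements of $K$ are rational for some frame. Then there is $s\in B$ such that $K\gen s$ is good on $\cX$. In mixed characteristic, $s$ can be chosen so that all elements of $K\gen s$ are rational for an extension of the frame with countably generated residue field extensions.
\end{lemma}

\begin{proof}
If $T$ contains a field, combine Proposition~\ref{prop:bertini} with Lemma~\ref{lem:extend}.

In mixed characteristic, follow the proof of Proposition~\ref{prop:bertini}, but apply Lemma~\ref{lem:digit} after each application of Lemma~\ref{lem:shrink}. This produces a decreasing sequence of boxes $s_i+I_i$, with $I_{i+1}=\Pi M^{\nu_i}I_i$, that are rational for an increasing sequence of frames. Since $\Pi$ is a unit at every $Q\in\cX\cup\{0\}$, the extra steps do not affect fullness at these primes. So the common element $s$ of the boxes satisfies the hypotheses of Lemma~\ref{lem:extend}, and $K\gen s=K(s)$ is good on $\cX$.

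Let $\sigma_{j,i}$ and $N_{j,i}$ be the data showing that $s_i+I_i$ is rational. Then $v_Q(s-\varphi_Q(\sigma_{j,i}))\ge N_{j,i}$ for all $Q\in C_j$, and $N_{j,i}\to\infty$. The maps $\varphi_Q$ preserve valuations. Hence the $\sigma_{j,i}$ converge in the limit frame to an element that every $\varphi_Q$, $Q\in C_j$, sends to $s$. Thus $s$ is rational, and so is every element of $K(s)$.
\end{proof}

In particular, if $K$ is admissible, then $K\gen s$ is an admissible extension of the same size. We use this to perform the individual steps of the construction. Part (2) of the next lemma is modeled on the closing-up argument of \cite{heitmannUFD}.

\begin{lemma}\label{lem:steps}
There is an admissible field of size $\aleph_0$. If $K$ is admissible and $R=K\cap T$, then each of the following can be achieved in an admissible extension $K'$ of the same size, where $R'=K'\cap T$.
\begin{enumerate}
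\item For a given $s\in T$ and a given ideal $I$ of $T$ with $\height I\ge2$, the ring $R'$ meets $s+I$ and contains a generating set for $I$.
\item For a given finitely generated ideal $I$ of $R$ and a given $c\in IT\cap R$, we have $c\in IR'$.
\item In mixed characteristic, a given $\xi\in\ell_j$ lies in the residue field of $K'_Q$ for $Q\in C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ contains a field, start with the prime field or, in the $F$-finite case, with the field of Proposition~\ref{prop:start}. In mixed characteristic, $\Q$ is good on $\cX$, and its elements are rational for the frame of Lemma~\ref{lem:frame}. Each box $\pi_j+\pi_jM$ is full at all primes of $\cX$. It is also rational, with all $\sigma_i=0$. Applying Lemma~\ref{lem:adjoin} to these boxes in turn gives an admissible field of size $\aleph_0$.

(1) The box $s+I$ is full at every prime of $\cP$, so it is locally trivial, and it is rational in mixed characteristic. Thus Lemma~\ref{lem:adjoin} applies. If $I=(g_1,\dots,g_n)$, we also adjoin an element of each box $g_i+MI$. These elements generate $I$ by Nakayama's lemma.

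(2) Let $I=(a_1,\dots,a_n)R$, which we may take to be nonzero. By Lemma~\ref{lem:basic}(2), $R$ is a UFD. A greatest common divisor of the $a_i$ divides $c$ in $T$, and hence in $R=K\cap T$. Dividing by it, we may assume that the $a_i$ have no common factor. Then no $Q\in\cP$ contains $I$, since $Q\cap R$ is principal. By prime avoidance, there are nonzero $a,b\in I$ with $\height(a,b)T\ge2$.

Write $c=\sum a_it_i$ with $t_i\in T$. By (1), after extending $K$ we may assume that $R$ contains elements $t_i'\in t_i+(a,b)T$. Then $c'=c-\sum a_it'_i\in R$ has the form $as+bt$ with $s,t\in T$. Consider the box $B=s+bT$. At primes not containing $b$, it is full. At primes containing $b$, the element $a$ is a unit, and
\[
(B-c'/a)/b=-t/a+T
\]
is full. So $B$ is locally trivial over $K$. In mixed characteristic the same two descriptions show that $B$ is rational, because $b$ and $c'/a$ are rational. Adjoin an element $s'\in B$ by Lemma~\ref{lem:adjoin}. Then $(c'-as')/b\in K'\cap T=R'$. Hence $c'\in(a,b)R'$, and $c\in IR'$.

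(3) Through the maps $\varphi_Q$, regard $\xi$ as an element of $\prod_{Q\in C_j}k(Q)$, which is the total ring of fractions of $T/\pi_jT$. The ideal $\{b\in T\mid b\xi\in T/\pi_jT\}$ contains $\pi_j$ and lies in no $Q\in C_j$, so it has height at least two. By (1), we may assume that $R$ contains generators for it. One of these generators, say $b$, lies outside some prime in $C_j$, and hence outside all of them, as they are $K$-equivalent. Let $s\in T$ lift $b\xi$. The box $s+\pi_jT$ is rational, and it is full at all primes of $\cX$. Adjoin an element $a$ of this box. Then $a/b$ has residue $\xi$.
\end{proof}

We can now prove sufficiency in dimension at least two.

\begin{theorem}\label{thm:existence}
Under the assumptions of this section, $T$ is the completion of an excellent local UFD of cardinality at most $\kappa=\max(\aleph_0,|k|)$.
\end{theorem}

\begin{proof}
Index the cosets of $M^2$ in $T$ by the ordinals $i<\kappa$, with repetitions if necessary. We construct a chain $(K_i)_{i<\kappa}$ of admissible fields such that $K_i$ has size at most $\max(\aleph_0,|i|)$. Write $R_i=K_i\cap T$. Let $K_0$ be given by Lemma~\ref{lem:steps}, and take unions at limit ordinals. Given $K_i$, we choose $K_{i+1}$ with the following properties.
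\begin{itemize}
\item[(a)] The ring $R_{i+1}$ meets the $i$-th coset of $M^2$.
\item[(b)] For each finitely generated ideal $I$ of $R_i$, we have $IT\cap R_i\subseteq IR_{i+1}$.
\item[(c)] Let $H$ be a finite subset of $R_i[Y_1,\dots,Y_m]$, for any $m$. Let $Q$ be the contraction to $T$ of a generic point of the singular locus of $T[Y]/(H)$. If $\height Q\ge2$, then $Q$ is generated by elements of $R_{i+1}$.
\item[(d)] Let $Q$ be a prime of $T$ of height at least two that is generated by elements of $R_i$, and suppose that $k(Q)$ has characteristic $p$. If the residues of $a_1,\dots,a_m\in R_i$ are linearly dependent over $k(Q)^p$, then $\sum b_t^pa_t\in Q$ for some $b_t\in R_{i+1}$ that are not all in $Q$.
\item[(e)] In mixed characteristic, the field $\ell_j$ belonging to the frame of $K_i$ lies in the residue field of $(K_{i+1})_Q$, for all $j$ and all $Q\in C_j$.
\end{itemize}
The number of requirements is at most the size of $K_i$, since each singular locus in (c) is closed and has finitely many generic points. Each requirement can be met by finitely many applications of Lemma~\ref{lem:steps}. For (d), choose a relation with coefficients $b_t\in T$, and adjoin an element of each coset $b_t+Q$. Meeting the requirements one after another, with unions at limit stages, gives a field $K_{i+1}$ of the same size as $K_i$.

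Let $K=\bigcup K_i$ and $A=K\cap T$. Then $|A|\le\kappa$. By Lemma~\ref{lem:basic}, $K$ is good on $\cP$ and $A$ is a quasi-local UFD. By (a), (b), and Proposition~\ref{prop:machine}, $A$ is Noetherian and $\widehat A=T$. Since $T$ is a domain, $A$ is universally catenary.

Let $P$ be a prime of $A$ and let $\ell$ be a finite extension of $k(P)$. Suppose that $T\otimes_A\ell$ is not regular. Choose a finite $A/P$-subalgebra $A'\subseteq\ell$ with fraction field $\ell$. Then $T\otimes_A\ell$ is a localization of $T\otimes_AA'$, so some generic point of the singular locus of $T\otimes_AA'$ survives in it. The contraction $Q$ of this point to $T$ lies over $P$, and $T_Q\otimes_A\ell$ is not regular. We obtain a contradiction by showing that $T_Q/PT_Q$ is geometrically regular over $k(P)$.

Suppose first that $\height Q\ge2$. The algebra $A'$ has a finite presentation over $A$ with coefficients in some $R_i$. By (c), $Q$ is generated by elements of $A$, so $Q=PT$ and $T_Q/PT_Q=k(Q)$. If this field has characteristic $p$, then (d) shows that $k(P)$ and $k(Q)^p$ are linearly disjoint over $k(P)^p$. So in any characteristic, $k(Q)$ is separable over $k(P)$.

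Suppose now that $\height Q\le1$. Then $A_P=K_Q$. If $T$ has characteristic $p$, Lemma~\ref{lem:diff} gives the conclusion. If $T$ has characteristic zero, then $T_Q/PT_Q$ is regular: it equals $T_Q$ when $P=0$, and it equals $k(Q)$ otherwise, because $K$ is factorial on $\cP$. This is enough when $k(P)$ has characteristic zero. In the remaining case, $Q$ belongs to some $C_j$. By (e), the field $k(P)$ is the union of the fields $\ell_j$ of our frames. As $k(Q)$ is separable over each of them, it is separable over $k(P)$. Therefore $A$ is excellent.
\end{proof}

We now drop the standing assumptions on $T$ and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $T$ be a complete local ring with residue field $k$. Then $T$ is the completion of an excellent local UFD if and only if the following conditions hold:
\begin{enumerate}
\item $T$ is a normal domain,
\item if $T$ has characteristic $p>0$ and $[k:k^p]<\infty$, then the canonical module of $T$ is free, and
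\item if $T$ has mixed characteristic $(0,p)$, then $p$ factors evenly in $T$.
\end{enumerate}
In this case the UFD can be chosen to have cardinality at most $\max(\aleph_0,|k|)$.
\end{theorem}

\begin{proof}
Suppose that the conditions hold. If $\dim T\ge2$, apply Theorem~\ref{thm:existence}. If $T$ is a field, take $T$ itself, and if $T\cong k[[x]]$, take $k[x]_{(x)}$. If $T$ is a DVR of mixed characteristic, let $K$ be the subfield of $\Frac T$ generated by a uniformizer and a set of representatives for $k$. Then $K\cap T$ is a DVR with completion $T$, and it is excellent because $K$ has characteristic zero.

Conversely, let $A$ be an excellent local UFD with $\widehat A=T$. Since $A$ is normal and excellent, (1) holds.

In the situation of (2), $A$ is an excellent local ring with $F$-finite residue field, so it is finite over $A^p$ \cite[Corollary 2.6]{kunz}. Every such ring is a quotient of a regular ring \cite[Remark 13.6]{gabber}. Hence $A$ has a canonical module. This module is reflexive of rank one, so it is free, and its completion is the canonical module of $T$.

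In the situation of (3), let $\pi_1,\dots,\pi_r$ be the distinct prime factors of $p$ in $A$. Let $C_j$ be the set of minimal primes of $\pi_jT$. By flatness, each prime in $C_j$ contracts to $\pi_jA$, so the $C_j$ partition the minimal primes of $pT$. The ring $T/\pi_jT$ is the completion of an excellent domain, so it is reduced, and $\pi_jT=\bigcap_{Q\in C_j}Q$. For $Q\in C_j$, the field $k(Q)$ is a localization of the formal fiber over $\pi_jA$, so it is separable over $k(\pi_jA)$. Thus $U_j=A_{\pi_jA}$ maps formally smoothly to each $\widehat{T_Q}$.
\end{proof}

A countable local ring has a countable residue field, so the following is immediate. It removes from the corresponding result of \cite{LY} the hypotheses that $T$ is a UFD and contains $\Q$.

\begin{corollary}\label{cor:countable}
A complete local ring $T$ is the completion of a countable excellent local UFD if and only if it satisfies conditions (1), (2), and (3) of Theorem~\ref{thm:main} and its residue field is countable.
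\end{corollary}

When the ramification indices are prime to $p$, the auxiliary DVRs can be removed from condition (3).

\begin{corollary}\label{cor:tame}
Let $T$ be a complete normal local domain of mixed characteristic $(0,p)$. Suppose that $v_Q(p)$ is prime to $p$ for every minimal prime $Q$ of $pT$. Then $T$ is the completion of an excellent local UFD if and only if, for each $e\ge1$, the intersection of the primes $Q$ with $v_Q(p)=e$ is principal. In particular, this is so if $T/pT$ is reduced.
\end{corollary}

\begin{proof}
If $p$ factors evenly, then $v_Q(p)$ is constant on each $C_j$. Each of the intersections in the statement is therefore generated by a product of some of the $\pi_j$.

For the converse we may assume that $\dim T\ge2$, and we partition the primes according to $e=v_Q(p)$. Each field $k(Q)$ is imperfect, and $p\nmid e$. So we can choose a uniformizer $\varpi_Q$ of $T_Q$ such that the residue of $t_Q=p/\varpi_Q^e$ is not a $p$-th power. This residue is transcendental over $\F_p$, and $k(Q)$ is separable over the field that it generates. Let $U$ be the localization of $\Z[t,\varpi]/(t\varpi^e-p)$ at the prime $(\varpi)$. It is a DVR with residue field $\F_p(t)$, and the assignment $t\mapsto t_Q$, $\varpi\mapsto\varpi_Q$ defines a formally smooth map $U\to\widehat{T_Q}$.
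\end{proof}

\begin{example}
The ring $T=k[[s^3,s^2t,st^2,t^3]]$ is normal and Cohen--Macaulay but not Gorenstein. For $k=\Q$, it is the completion of a countable excellent UFD, which is then Cohen--Macaulay and not Gorenstein. (Individual excellent UFDs with these two properties were known; see \cite{nishimura}.) For $k$ of characteristic $p$, it is the completion of an excellent UFD if and only if $[k:k^p]=\infty$. So the answer is no for $k=\F_p$ and yes for $k=\F_p(u_1,u_2,\dots)$.
\end{example}

\begin{example}
The normal hypersurface $\Z_p[[x,y]]/(xy-p^2)$ is reduced modulo $p$, so it is the completion of a countable excellent UFD. In the normal hypersurface $\Z_p[[x,y]]/(x^2-py)$, the only minimal prime over $p$ is $(p,x)$, which is not principal. This second ring is the completion of a UFD by Heitmann's theorem, but not of an excellent one.
\end{example}

\begin{example}
The hypothesis on the ramification indices in Corollary~\ref{cor:tame} cannot be dropped. Let
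\[
T=\Z_p[[x,y,z]]/\bigl(z^p-p(1+x),\ xy-z^2\bigr).
\]
This is a two-dimensional complete intersection. The minimal primes of $pT$ are $Q_1=(z,x)$ and $Q_2=(z,y)$, and $z$ is a uniformizer at both. The Jacobian criterion shows that $T[1/p]$ is regular, so $T$ is normal. Both ramification indices equal $p$, and $Q_1\cap Q_2=zT$ is principal.

Neither $Q_i$ is principal, so an even factorization would require one DVR $U$ that maps formally smoothly to both $\widehat{T_{Q_i}}$. Let $\varpi$ be its uniformizer. By separability, the residue of $p/\varpi^p$ is a $p$-th power in $k(Q_i)$ if and only if it is one in $k(U)$. Up to a $p$-th power, this residue is that of $p/z^p=(1+x)^{-1}$. It equals $1$ in $k(Q_1)$, and it is not a $p$-th power in $k(Q_2)=\F_p((x))$. Hence $U$ does not exist, and $T$ is not the completion of an excellent UFD.
\end{example}

\end{document}
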